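\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\dirr}{\delta_{\rm irr}}
\newcommand{\M}[2]{\mathcal{M}_{{#1},{#2}}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{{#1},{#2}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that $\overline{\mathcal{M}}_{10,10}$ is of Calabi-Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barros and Mullane that $\Mbar{10}{10}$ has Kodaira dimension zero. A single family of pencils on blown-up $K3$ surfaces shows that every $m$-canonical form is divisible by the $m$th power of the Brill-Noether determinant. The quotient comes from $\mathcal{M}_{10}$, because the configuration space of a curve of genus at least two has only constant regular functions.
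\end{abstract}

\maketitle

\section*{Introduction}

Few of the moduli spaces $\Mbar{g}{n}$ with $g\geq2$ are known to be neither uniruled nor of general type. The first example, $\Mbar{11}{11}$, is due to Farkas and Verra \cite{FV}. In genus ten, Farkas and Popa \cite[Thm.~1.9]{FP} showed that the Kodaira dimension is $-\infty$ for $n\leq 9$, non-negative for $n=10$ and maximal for $n\geq 11$. Barros and Mullane \cite[Thm.~0.1]{BM} then proved that it is zero for $n=10$. The purpose of this note is to give a simpler proof of their theorem, which we obtain in the following form. We work over $\cc$, and plurigenera are those of a smooth projective model.

\begin{theorem}\label{main}
All plurigenera of $\Mbar{10}{10}$ are equal to one. In particular, its Kodaira dimension is zero.
\end{theorem}

Let $\mathcal{F}_{11,9}$ be the moduli space of polarized $K3$ surfaces of genus eleven with nine marked points. Barros \cite[Thm.~0.4]{B2} proved that it is birational to $\Mbar{10}{10}/S_2$. Our argument passes to symmetric quotients, and so also recovers the Kodaira dimensions of the following spaces, found in \cite{FV} for $G=S_{10}$ and in \cite{BM} in general.

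\begin{theorem}\label{quot}
For every subgroup $G\leq S_{10}$, all plurigenera of $\Mbar{10}{10}/G$ are equal to one. The same therefore holds for $\mathcal{F}_{11,9}$.
\end{theorem}

As in \cite{FP,FV,BM}, we start from a canonical divisor $D+2\KK+(\text{boundary})$. Here $D$ is the locus where the ten markings lie in a canonical divisor of the curve, and $\KK$ is the locus of curves on $K3$ surfaces. The proof in \cite{BM}, which is the only earlier one we know, shows that this divisor is rigid by removing its components with covering curves. The curve covering $D$ comes from a pencil of nodal curves on a $K3$ surface of genus eleven, with the two branches of the node among the markings. It requires a base change, meets the boundary divisor $\Delta_{0:\{1,2\}}$, and has canonical degree zero. So $D$ and $\Delta_{0:\{1,2\}}$ are removed together, by an infinite alternation between two families of curves. Further families then deal with the other $\Delta_{0:S}$, by induction on $|S|$, and with the boundary of $\overline{\mathcal{M}}_{10}$.

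We make two changes. First, we mark ten \emph{base points} of the pencil and leave the node unmarked. No base change is needed, the markings never collide, and the canonical degree is $-1$, so $D$ is removed at once. Second, we restrict what remains to a fibre of $\M{10}{10}\to\mathcal{M}_{10}$. There it is a regular function on a configuration space, and hence constant, whatever poles it is allowed along the diagonals. As a result no boundary divisor needs a covering curve, and the pencil of \cite[Prop.~2.2]{FP} finishes the proof on $\mathcal{M}_{10}$.

Beyond standard facts on moduli of curves and of $K3$ surfaces, Theorem~\ref{main} rests on two quoted results, both stated in Section~\ref{prelim}: the class of $\overline{\KK}$, and the theorem of Mori and Mukai in genus eleven. We do not use Logan's formula \cite{L} for the class of $\overline{D}$, the birational map of \cite{B2}, or the extension theorem for pluricanonical forms of \cite{HM,L}.

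Several of the steps have appeared separately. The nodal pencil is in \cite[Prop.~1.4]{FV} and \cite[\S1.4]{B1}, and for $g\leq 11$, $g\neq10$, Farkas and Verra cover the analogue of $D$ by marking base points of an ordinary $K3$ pencil. Lemma~\ref{nodal} is a case of \cite[Thm.~0.5]{B1}, which we deduce from the theorem of Mori and Mukai by a degree count. Lemma~\ref{conf} is known, see \cite[Rem.~4.3]{BSV} and \cite[Cor.~1.2]{CGO}. Our proof of it uses a semipositive class orthogonal to the diagonals, an idea from work on the diagonal of a symmetric product \cite{K,BKLV}. Finally, Chen and Hu \cite[Prop.~3.1]{CH} observed that the divisor above defines an $S_{10}$-invariant canonical form, and not merely a pluricanonical one. All of these steps are proved below.

Section~\ref{prelim} constructs the canonical form and treats functions on configuration spaces. Section~\ref{pencils} constructs the pencils. Theorems~\ref{main} and~\ref{quot} are proved in Sections~\ref{proofmain} and~\ref{symquot}.

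\section{Preliminaries}\label{prelim}

All line bundles are taken on the moduli stacks and are written additively. Let $\lambda$ be the determinant of the Hodge bundle, let $\psi=\sum\psi_i$ be the sum of the cotangent classes, and let $\dirr$ be the class of the divisor of curves with a non-separating node. Write $\delta'$ for the sum of all other boundary classes. The canonical class of the stack is
\begin{equation}\label{can}
K_{\Mbar{g}{n}}=13\lambda+\psi-2\dirr-2\delta',
\end{equation}
see \cite[Ch.~XIII, \S7]{ACG}. For $g\geq3$ the Picard group is torsion free \cite{AC}, so an equality of rational classes of line bundles is an isomorphism. We use the following two theorems.

\begin{theorem}[Thm.~1.6 in \cite{FP}, extending \cite{CU}]\label{FPthm}
Let $\KK\subset\mathcal{M}_{10}$ be the locus of smooth curves $C\in|H|$, where $(S,H)$ is a primitively polarized $K3$ surface of genus $10$. Its closure in $\overline{\mathcal{M}}_{10}$ is a prime divisor of class $7\lambda-\dirr-\sum_{i=1}^5b_i\delta_i$, with all $b_i\geq1$.
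\end{theorem}

\begin{theorem}[\cite{MM}]\label{MMthm}
A general curve of genus $11$ is a hyperplane section of a primitively polarized $K3$ surface of genus $11$.
\end{theorem}

Let $\pi:\Mbar{10}{10}\to\overline{\mathcal{M}}_{10}$ be the forgetful map. We omit $\pi^*$ from the notation and set
$$A=\psi-\lambda,\qquad B=7\lambda-\dirr,\qquad\text{so that}\qquad K_{\Mbar{10}{10}}=A+2B-2\delta'.$$
Evaluating a basis $\omega_1,\ldots,\omega_{10}$ of $H^0(C,\omega_C)$ at the markings gives the Brill-Noether determinant
$$\alpha=\det\big(\omega_i(p_j)\big)\in H^0(\Mbar{10}{10},A).$$
On an integral curve the $\omega_i$ are linearly independent on the smooth locus, so $\alpha\neq0$ for general markings. Theorem~\ref{FPthm} gives a section $\beta\in H^0(\overline{\mathcal{M}}_{10},B)$ with divisor $\overline{\KK}+\sum b_i\Delta_i$.

\begin{lemma}\label{form}
The product $\eta=\alpha\beta^2$ is a non-zero regular canonical form on the stack $\Mbar{10}{10}$.
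\end{lemma}

\begin{proof}
We need $\alpha\beta^2$ to vanish at least twice along each component of $\delta'$. If the component lies over some $\Delta_i$ with $i\geq1$, then $\beta^2$ does so. Otherwise it parametrizes curves with a rational tail carrying at least two markings. Every section of $\omega_C$ vanishes on that tail, so at least two columns of the matrix defining $\alpha$ vanish along the component.
\end{proof}

To avoid checking that our pencils have only nodal members, we let $\UU_{g,n}$ be the stack of integral projective curves of arithmetic genus $g$ with planar singularities and $n$ distinct smooth marked points. We put $\UU_g=\UU_{g,0}$. Deformations of such a curve are unobstructed and map smoothly onto the deformations of its singular points. In a versal deformation of a plane curve singularity, the fibres with a singularity other than a node have codimension at least two. Hence $\UU_{g,n}$ is smooth and, outside codimension two, coincides with the open substack of irreducible curves in $\Mbar{g}{n}$.

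By restricting and then extending, a line bundle on $\Mbar{g}{n}$ therefore gives one on $\UU_{g,n}$, and the induced map on sections is injective. The class $\delta'$ becomes trivial, $\lambda$ and $\psi_i$ keep their usual meaning, and $\dirr=12\lambda-\kappa$ by Mumford's relation. Here $\kappa$ has degree $\omega_f^2$ on a family $f$ over a complete curve. The forgetful map $\pi:\UU_{10,10}\to\UU_{10}$ is smooth and surjective with irreducible fibres. Its fibre over a smooth curve $C$ is $F(C,10)$, where
$$F(C,n)=\{(p_1,\ldots,p_n)\in C^n\mid p_i\neq p_j\text{ for }i\neq j\}.$$

\begin{lemma}\label{conf}
If $C$ is a smooth projective curve of genus at least two, every regular function on $F(C,n)$ is constant.
\end{lemma}

\begin{proof}
Suppose that $f$ is not constant, so that $n\geq2$. After renumbering, $\partial f/\partial p_1\neq0$ at a general point $p=(p_1,\ldots,p_n)$. The $p_i$ have distinct images under the canonical map, so some $\omega\in H^0(C,K_C)$ vanishes at $p_1$ and at no other $p_i$. For a divisor $Z$ on $C^n$ put
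$$I(Z)=(\sqrt{-1})^{(n-1)^2}\int_Z\Omega\wedge\overline{\Omega},\qquad\text{where}\quad\Omega=\bigwedge_{i=2}^n\left(\pr_i^*\omega-\pr_1^*\omega\right).$$
The integrand is closed, so $I$ vanishes on principal divisors. It also vanishes on every diagonal, since there either one factor of $\Omega$ is zero or two factors agree. The poles of $f-f(p)$ lie on the diagonals, so its divisor of zeros $Z$ satisfies $I(Z)=0$.

On the other hand, near $p$ the divisor $Z$ is a graph over the last $n-1$ factors, and at $p$ the form $\Omega$ equals $\bigwedge_{i\geq2}\pr_i^*\omega$. So $\Omega$ is non-zero on $T_pZ$. Thus $I(Z)$ is the integral of a form which is non-negative on $Z$ and positive near $p$, a contradiction.
\end{proof}

\section{Pencils on $K3$ surfaces marked at their base points}\label{pencils}

One standard computation provides all the intersection numbers we need.

\begin{proposition}\label{numbers}
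Let $X$ be a $K3$ surface blown up at $N$ points, and let $f:X\to\pp^1$ be a fibration with integral fibres of genus $g\geq3$. On the induced curve in $\UU_g$,
$$\deg\lambda=g+1,\qquad\deg\dirr=4g+20+N.$$
An exceptional curve which is a section of $f$ defines a marking with $\deg\psi_i=1$.
\end{proposition}

\begin{proof}
We have $\deg\lambda=\chi(\OO_X)+g-1=g+1$ and $\deg\kappa=K_X^2+8(g-1)=8g-8-N$, and we apply $\dirr=12\lambda-\kappa$. The degree of $\psi_i$ is minus the self-intersection of the section.
\end{proof}

Call a polarized $K3$ surface $(S,H)$ of genus $g\geq 3$ \emph{admissible} if $H$ is very ample and every member of $|H|$ is integral. This condition is open and holds when ${\rm Pic}(S)=\mathbb{Z}H$. It therefore defines a dense open part of the moduli stack of primitively polarized $K3$ surfaces of genus $g$, which is smooth and irreducible of dimension $19$.

\begin{lemma}\label{nodal}
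For general $[C,x,y]\in\M{10}{2}$, the nodal curve $C/(x\sim y)$ is a member of $|H|$ on an admissible $K3$ surface $(S,H)$ of genus $11$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the $\pp^{11}$-bundle with fibres $|H|$ over the stack of admissible surfaces of genus $11$. The moduli map $\mu:\mathcal{P}\to\UU_{11}$ is a morphism of smooth irreducible stacks of dimension $30$. It is dominant by Theorem~\ref{MMthm}, hence generically \'etale.

Let $\ell$ be a general line in a general fibre $|H|$. This is a Lefschetz pencil with $20$ base points, so \eqref{can} and Proposition~\ref{numbers} give
$$\ell\cdot\mu^*K_{\overline{\mathcal{M}}_{11}}=13\cdot12-2\cdot84=-12=\ell\cdot K_{\mathcal{P}}.$$
The Jacobian determinant of $\mu$ thus restricts on $\ell$ to a non-zero section of a line bundle of degree zero, and it vanishes nowhere on $\ell$. In particular $\mu$ is \'etale at the $84$ one-nodal members of $\ell$. Its image therefore contains an open neighbourhood of an irreducible one-nodal curve. The preimage of this neighbourhood under the gluing map $\M{10}{2}\to\UU_{11}$ is open and non-empty.
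\end{proof}

Let $D\subset\UU_{10,10}$ be the divisor of $\alpha$.

\begin{proposition}\label{cover}
The divisor $D$ is reduced. Through each point of a dense subset of $D$ passes a curve $R:\pp^1\to\UU_{10,10}$ with
$$R\cdot A=-1,\qquad R\cdot B=0.$$
\end{proposition}

\begin{proof}
Since $D$ contains no fibre of $\pi$, all its components dominate $\UU_{10}$. It is therefore enough to fix a general smooth curve $C$ and to consider a general point $p=(p_1,\ldots,p_{10})$ of any component of $D\cap F(C,10)$. Such a component has dimension $9$.

By Lemma~\ref{nodal} there is a proper closed subset $W\subset C^2$, containing the diagonal, such that the conclusion of that lemma holds for all $(x,y)\notin W$. Call a divisor in $|K_C|$ \emph{bad} if it contains $x+y$ for some $(x,y)\in W$. In particular, non-reduced divisors are bad. As $\dim|K_C-x-y|=7$, the bad divisors form a family of dimension at most $8$. So no bad divisor contains $p_1+\cdots+p_{10}$. Since $\alpha(p)=0$, there is then a canonical divisor consisting of distinct points
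\begin{equation}\label{div}
p_1+\cdots+p_{16}+x+y\in|K_C|,\qquad(x,y)\notin W.
\end{equation}

This is the only canonical divisor containing $p_1+\cdots+p_{10}$, because a pencil of them would have a member containing $2p_1$. Hence the matrix $(\omega_i(p_j))$ has nine independent columns, say the first nine. Then $q\mapsto\alpha(p_1,\ldots,p_9,q)$ is a non-zero differential vanishing at $p_1,\ldots,p_{10}$. Its divisor is \eqref{div}, so its zero at $p_{10}$ is simple. This proves that $D$ is reduced.

Now realize $C/(x\sim y)$ in $|H|$ on an admissible surface $S$. Let $\varepsilon:\tilde S\to S$ be the blow-up of the node, with exceptional curve $E$. The strict transform is $C\in|\varepsilon^*H-2E|$, and $E$ cuts out $x+y$ on it. By adjunction and \eqref{div},
$$\OO_C(C)=K_C(-x-y)=\OO_C(p_1+\cdots+p_{16}).$$
Since $H^1(\tilde S,\OO_{\tilde S})=0$, the divisor $p_1+\cdots+p_{16}$ is cut out on $C$ by another member of $|C|$. The two curves span a pencil whose base scheme consists of the reduced points $p_1,\ldots,p_{16}$. No member contains $E$, for otherwise $x$ would be a base point. Every member is thus the strict transform of a curve in $|H|$, and is integral.

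Blow up the sixteen base points, and take the exceptional curves over $p_1,\ldots,p_{10}$ as markings. This defines a curve $R$ in $\UU_{10,10}$ through $[C,p_1,\ldots,p_{10}]$. Proposition~\ref{numbers} with $g=10$ and $N=17$ gives
$$R\cdot\lambda=11,\qquad R\cdot\dirr=77,\qquad R\cdot\psi=10.$$
Hence $R\cdot A=10-11=-1$ and $R\cdot B=77-77=0$.
\end{proof}

\section{The plurigenera of $\Mbar{10}{10}$ are one}\label{proofmain}

\begin{proposition}\label{ring}
For every $m\geq1$ we have $H^0\big(\Mbar{10}{10},mK_{\Mbar{10}{10}}\big)=\cc\cdot\eta^m$.
\end{proposition}

\begin{proof}
An $m$-canonical form gives a section $s$ of $mA+2mB$ on $\UU_{10,10}$. We show that $s$ is a constant multiple of $\alpha^m\beta^{2m}$.

For $a>0$, the bundle $aA+2mB$ has degree $-a$ on the curves $R$ of Proposition~\ref{cover}. Any section of it vanishes on these curves, hence on the reduced divisor $D$, and so is divisible by $\alpha$. Applying this for $a=m,\ldots,1$ gives
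$$s=\alpha^mt,\qquad t\in H^0(\UU_{10,10},2mB).$$

The bundle $B$ is pulled back from $\UU_{10}$. By Lemma~\ref{conf}, the section $t$ is constant on the fibre of $\pi$ over every smooth curve. Its two pullbacks to the smooth stack $\UU_{10,10}\times_{\UU_{10}}\UU_{10,10}$ thus agree on a dense open set, hence everywhere. So $t$ descends to a section of $2mB$ on $\UU_{10}$.

A general curve of $\KK$ moves in a Lefschetz pencil on an admissible $K3$ surface of genus $10$. By Proposition~\ref{numbers} with $N=18$, the degree of $B$ on this pencil is $77-78=-1$. For $b>0$, any section of $bB$ on $\UU_{10}$ therefore vanishes on the closure of $\KK$, and so is divisible by $\beta$. Applying this for $b=2m,\ldots,1$ gives $t=\beta^{2m}h$, with $h$ a regular function on $\UU_{10}$. Regular functions on $\mathcal{M}_{10}$ are constant, since the boundary of its Satake compactification has codimension at least two. Hence $h$ is constant.
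\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be a smooth projective model of the coarse moduli space. The birational map $\Mbar{10}{10}\dashrightarrow Y$ is defined outside codimension two, so $m$-canonical forms on $Y$ pull back injectively to the stack. By Proposition~\ref{ring}, $h^0(Y,mK_Y)\leq1$.

Conversely, the form $\eta$ of Lemma~\ref{form} defines a non-zero rational form of top degree on $Y$. It is square integrable, because it is regular on the smooth proper stack $\Mbar{10}{10}$. A top form with a pole along a divisor is not square integrable, so $\eta$ is regular on $Y$. Therefore $h^0(Y,mK_Y)=1$ for all $m\geq1$.
\end{proof}

\section{Symmetric quotients and $\mathcal{F}_{11,9}$}\label{symquot}

\begin{proof}[Proof of Theorem \ref{quot}]
Let $C$ be a general curve of genus $10$. After trivializing $K_{\mathcal{M}_{10}}$ at $[C]$, the form $\eta$ restricts to a $10$-form on $F(C,10)$ with the same divisor as $\alpha$. By Lemma~\ref{conf} this restriction is a constant multiple of
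$$\bigwedge_{i=1}^{10}\left(\pr_1^*\omega_i+\cdots+\pr_{10}^*\omega_i\right),$$
which is symmetric. Hence $\eta$ is $S_{10}$-invariant. It descends to a square integrable rational top form on a smooth projective model $Y$ of $\Mbar{10}{10}/G$, and this form is regular as before. Pluricanonical forms on $Y$ again pull back injectively to $\Mbar{10}{10}$, so Proposition~\ref{ring} gives $h^0(Y,mK_Y)=1$ for all $m\geq1$. The statement on $\mathcal{F}_{11,9}$ is the case where $G$ is generated by a transposition, by \cite[Thm.~0.4]{B2}.
\end{proof}

\end{document}
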